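# Uncomputability and memory lower bounds in multiterminal coding of Markov sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nayyar and Teneketzis asked for a general theory of real-time coding of correlated Markov sources, and in particular for finite-dimensional sufficient statistics. We prove two obstructions.

First, the optimal distortion with two encoders cannot be approximated by any algorithm. For a stationary ergodic finite Markov source, it is undecidable whether some zero-delay code has distortion near 0 or every block code, even at much higher rates, has distortion near 1. Thus the classical two-encoder rate–distortion region of Markov sources is also uncomputable.

Second, one encoder facing decoder side information, or a noisy channel without feedback, can need $\varepsilon^{-1+\delta}$ bits of memory to come within $\varepsilon$ of the optimum. A corresponding bound holds for real-valued statistics with piecewise rational updates. The exponent 1 is optimal. Over a channel with feedback, $O(\log(1/\varepsilon))$ bits suffice.

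## 1. Introduction

### 1.1 The model

Alphabets are finite, codes are deterministic, and logarithms are to base 2. The source $(X_t)$ is an irreducible aperiodic Markov chain with transition matrix $P$ and stationary law $\pi$. The distortion measure $\rho$ takes values in $[0,1]$.

In Problem P of Nayyar and Teneketzis [1], $X_t=(X^1_t,X^2_t)$. At time $t$, encoder $i$ sends a function of $X^i_{1:t}$ over its own memoryless channel. The decoder immediately outputs $\hat X_t$, using everything it has received. For such a *zero-delay code* put

$$D=\limsup_{T\to\infty}\frac1T\sum_{t\le T}\mathbb E\rho(X_t,\hat X_t),$$

and let $D^*$ be the infimum of $D$ over all such codes.

A *block code* of length $n$ and rates $(R_1,R_2)$ maps $X^i_{1:n}$ to one of at most $2^{nR_i}$ messages. Its decoder reconstructs the whole block from the two messages. Block codes define the classical multiterminal rate–distortion region.

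We also use two special cases of Problem P. In both, one encoder observes $X_t$.

- **SI (side information).** The encoder sends one noiseless bit per step. The decoder also sees the output $Y_t$ of a memoryless channel with input $X_t$.
- **NC (noisy channel).** The encoder uses a discrete memoryless channel without feedback.

An encoder *uses $b$ bits* if it has a state with at most $2^b$ values, and its channel input and next state are functions of the time, the current state and its current observation. Let $\operatorname{mem}(\varepsilon)$ be the least $b$ for which encoders using $b$ bits achieve $D\le D^*+\varepsilon$. The decoder's memory is unrestricted.

To discuss real-valued statistics one needs some regularity, since an unrestricted real number can store the entire past. A *$(d,H)$-register encoder* has a state in $\mathbb R^d$. At each step it tests the signs of at most $H$ polynomials in the state. The signs determine the channel input and a rational update $(g_1/g_0,\dots,g_d/g_0)$ of the state. All polynomials have degree at most $H$, with arbitrary real coefficients depending on the time and the current source letter. This class contains finite-dimensional Bayes filters with piecewise polynomial decision rules.

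### 1.2 Previous results

**Zero-delay codes.** For one encoder and a channel that is noiseless or has feedback, the decoder's belief, together with the current source letter, is sufficient (Witsenhausen [2], Walrand and Varaiya [3]). Near-optimal finite-memory codes are known in that setting [4, 5].

Without feedback, or with side information, Teneketzis [6] obtained statistics that are beliefs about the decoder's memory. Nayyar and Teneketzis [1] obtained finite-dimensional statistics for two encoders, assuming conditionally independent sources and finite, separate receiver memories. They noted that a general approach had "remained elusive". They also suggested that without their assumptions "the optimal encoders should remember all their past information".

Yüksel [7] showed that memoryless encoders are optimal for i.i.d. sources, and refuted one natural candidate statistic for Markov sources by a two-step example. Memory lower bounds for discounted single-agent control appear in [8]. I know of no earlier result excluding statistics of every finite dimension in real-time coding.

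**Block codes.** The rate–distortion function of a single Markov source is computable from the bounds of Wyner and Ziv [9]. The lossless two-encoder region is known for all ergodic sources [10]. The lossy two-encoder problem of Berger and Tung [11] is open even for i.i.d. sources; see [12] for recent progress.

Undecidability results are known for network coding problems in which the network is part of the input [13], and for the capacity of finite-state channels [14, 15]. The channel results use probabilistic automata, as we do, but there the transmitter drives the automaton. In source coding the encoders have no influence on the state.

### 1.3 New results

**Theorem 1 (uncomputability).** For every rational $\eta\in(0,1/2)$ there are rates $R_1,R_2$ for which the following promise problem is undecidable. The input is a stationary, irreducible, aperiodic Markov chain $(X^1_t,X^2_t)$ with rational transition probabilities, and a $\{0,1\}$-valued distortion measure $\rho(x^2,\hat x)$. One must decide which of the following holds.

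- **(Y)** Some finite-state zero-delay code over noiseless links of rates $(R_1,R_2)$ has $D\le\eta$.
- **(N)** Every block code of rates $(R_1/\eta,R_2/\eta)$, of any length, has average distortion at least $1-\eta$.

The problem remains undecidable when each encoder's own observations are i.i.d. and there is a law $\nu$ with $P^2(x,\cdot)\ge\nu/2$ for all $x$.

Hence no algorithm approximates either $D^*$ or the rate–distortion region. In particular, no single-letter or finite-letter formula that can be evaluated to prescribed accuracy describes them. The distortion depends only on $X^2$, so this is the Berger–Tung problem with one active distortion constraint.

**Theorem 2 (memory lower bounds).** For every $\delta\in(0,1)$, each of the models SI and NC contains a fixed system, with $\{0,1\}$-valued distortion, having the following properties.

- **(a)** Some code has zero distortion at all times.
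- **(b)** Every code with zero distortion at times $1,\dots,T$ uses at least $T-O(\log T)$ bits.
- **(c)** For all sufficiently small $\varepsilon$, $\operatorname{mem}(\varepsilon)\ge\varepsilon^{-1+\delta}$.
- **(d)** For all sufficiently small $\varepsilon$, every $(d,H)$-register encoder achieving $D\le\varepsilon$ has $d\log(2H)\ge\varepsilon^{-1+\delta}$.

Part (d) gives a negative answer, for register encoders, to the question in [1] about finite-dimensional statistics. Part (b) shows that optimal encoders can need memory linear in time, as suspected there.

**Theorem 3 (upper bounds).** The following hold for every initial law.

- **(a)** Suppose $P(x,x')\ge\zeta\pi(x')$ for all $x,x'$, where $\zeta>0$. For any number of encoders, some zero-delay code that restarts every $n$ steps has $D\le D^*+1/(\zeta n)$. Thus $D^*$ is computable for strictly positive $P$ and rational data.
- **(b)** In SI and NC, $\operatorname{mem}(\varepsilon)=O(1/\varepsilon)$.
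- **(c)** In NC with noiseless feedback added, $\operatorname{mem}(\varepsilon)=O(\log(1/\varepsilon))$.

So the worst-case memory exponent in SI and NC is exactly 1, and feedback can reduce the number of memory bits exponentially. Parts (b) and (c) use standard restart, coupling and quantization ideas, as in [4, 5], and are included for comparison.

## 2. Proof of Theorem 1

The idea is that low distortion forces the encoders to choose indices differing by a hidden offset. They can do this only if a certain automaton accepts some word with appreciable probability.

### 2.1 The undecidable problem and the parameters

A probabilistic finite automaton has a start state, a set of accepting states, and a rational stochastic matrix for each letter of an alphabet $\Sigma$. Let $\operatorname{acc}(w)$ be the probability of accepting the word $w$, and put $\operatorname{val}=\sup_w\operatorname{acc}(w)$. We use the following theorem of Condon and Lipton; proofs are in [16].

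> For each fixed rational $\gamma\in(0,1/2)$, no algorithm distinguishes automata with $\operatorname{val}>1-\gamma$ from automata with $\operatorname{val}\le\gamma$.

Put
$$K=\lceil60/\eta^2\rceil,\qquad \ell=\lceil112/\eta^2\rceil,\qquad \gamma=\eta/(4K).$$
Fix a prime $p\ge\max(\ell^2,\gamma^{-2})$, and set $R_1=\ell\log p$ and $R_2=6\log p$. None of these depends on the automaton.

### 2.2 The source

We define a stationary process for $t\in\mathbb Z$. All random choices are independent unless stated otherwise.

Let $W_t$ be a new symbol $\#$ with probability $1/2$, and otherwise uniform on $\Sigma$. The automaton reads $W_t$ and moves to a state $Q_t$. The symbol $\#$ resets it to its start state.

Let the offsets $\sigma_t$ be i.i.d. uniform on $\mathbb F_p$, and put $F_t=\sigma_t-\sigma_{t-1}$. Encode $(Q_t,\sigma_t)$ injectively as a vector $(h_{t,1},\dots,h_{t,m})$ over $\mathbb F_p$.

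Define a noise vector $N_t$ with three parts. Each $\alpha$ and $\beta$ below is a fresh uniform element of $\mathbb F_p$.

1. A scalar $N^0_t$, equal to $\sigma_t$ if $Q_t$ is accepting, and freshly uniform otherwise.
2. For each $j\le m$, a pair $(\alpha,\alpha^2+h_{t,j})$.
3. For each $a\in\mathbb F_p$, a block $N_t(a)=(\beta,\beta\alpha,\dots,\beta\alpha^{\ell-1})$.

Part 3 is a version of the small-bias construction in [17]. Its blocks lie in a set $\mathcal N\subset\mathbb F_p^\ell$ of size at most $p^2$. Each block is determined by its first two entries.

Let $G_t$ be a uniform vector of the same shape as $N_t$. Write $G^0_t$ for its scalar part and $V_t(a)$ for its blocks. Obtain $\tilde G_t$ from $G_t+N_t$ by shifting the block indices by $\sigma_t$. Thus its blocks satisfy

$$\tilde V_t(a+\sigma_t)=V_t(a)+N_t(a).$$

Finally, let $U_t(b)$, for $b\in\mathbb F_p$, be uniform on $\mathbb F_p^4$. The observations are

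$$X^1_t=(W_t,F_t,G_t),\qquad X^2_t=(W_t,F_t,\tilde G_t,U_t).$$

A reproduction is a pair $(\hat v,\hat u)\in\mathbb F_p^\ell\times\mathbb F_p^4$. Its distortion is 0 if it equals $(\tilde V_t(b),U_t(b))$ for some $b$, and is 1 otherwise.

Part 2 of the noise makes $(Q_t,\sigma_t)$ a function of $X_t$. The letter $X_{t+1}$ is generated from $(Q_t,\sigma_t)$ and fresh randomness. Hence $(X_t)$ is Markov, with a rational transition matrix computable from the automaton.

Given $W_{t+2}=\#$, the law $\nu$ of $X_{t+2}$ does not depend on $X_t$. So $P^2(x,\cdot)\ge\nu/2$. Take as state space the states reachable from the support of $\nu$. The chain is then irreducible and aperiodic.

Each encoder's observations are i.i.d., because the $F_t$ are i.i.d. and each of $G,\tilde G$ is uniform given $(W,\sigma,N)$.

### 2.3 An accepted word gives a good code

Fix a word $w$. Both encoders wait until the first time $s$ at which they have just seen $\#w$. Encoder 1 stores $a=G^0_s$. Encoder 2 stores $b_s=\tilde G^0_s$ and updates it by $b_t=b_{t-1}+F_t$.

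With probability $\operatorname{acc}(w)$ the state $Q_s$ is accepting. In that case $b_t=a+\sigma_t$ for all $t\ge s$.

From time $s$ on, encoder 1 sends $V_t(a)$. Encoder 2 sends $U_t(b_t)$ and the first two entries of $\tilde V_t(b_t)$. When $b_t=a+\sigma_t$, the decoder finds the first two entries of $N_t(a)$, hence all of $N_t(a)$, hence $\tilde V_t(b_t)$.

This finite-state code has rates $(R_1,R_2)$. Since $s$ is almost surely finite, it has $D\le1-\operatorname{acc}(w)$. Thus $\operatorname{val}>1-\gamma$ implies (Y).

### 2.4 Otherwise the encoders cannot align

Assume from now on that $\operatorname{val}\le\gamma$. The next lemma is a maximal-correlation argument in the spirit of [18].

**Lemma 4.** Let $1\le t\le n$. For $i=1,2$, let $L^i\subset\mathbb F_p$ be a function of $X^i_{1:n}$ with $|L^i|\le K$. Then

$$\Pr\{(L^1+\sigma_t)\cap L^2\ne\emptyset\}\le K^2/p+K\gamma .$$

*Proof.* Condition on the whole sequence $W$, on $U_{1:n}$ and on $F_{1:n}$. Then $\sigma_t$ is uniform and determines $\sigma_{0:n}$. The set $L^1$ is a function of $G=G_{1:n}$, and $L^2$ is a function of $\tilde G=\tilde G_{1:n}$.

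Condition also on $\sigma_t$. We claim that $|\mathbb E\chi(N_{1:n})|\le\gamma$ for every nontrivial additive character $\chi$. There are three cases.

- *$\chi$ is nontrivial on a block of part 3.* Averaging over that block's $\beta$ gives zero unless $\alpha$ is a root of a fixed nonzero polynomial of degree less than $\ell$. This gives the bound $\ell/p\le p^{-1/2}\le\gamma$.
- *$\chi$ is nontrivial on a pair of part 2.* Averaging over that pair's $\alpha$ gives zero or a normalized quadratic Gauss sum, of modulus $p^{-1/2}$.
- *$\chi$ is nontrivial on some $N^0_s$.* Averaging over $N^0_s$ gives zero unless $Q_s$ is accepting. Under our conditioning that event has probability at most $\operatorname{val}$.

The vector $G$ is uniform and independent of $N=N_{1:n}$. Fourier expansion, Cauchy–Schwarz and Parseval therefore give, for real functions $f,g$,

$$\mathbb E f(G)g(G+N)\le \mathbb Ef\,\mathbb Eg+\gamma\|f\|_2\|g\|_2,$$

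where means and norms on the right use the uniform law. The same holds with $\tilde G$ in place of $G+N$, since the two differ by a now fixed permutation of coordinates.

Put $x_a=\Pr(a\in L^1)$ and $y_b=\Pr(b\in L^2)$. These do not depend on $\sigma_t$, and each family sums to at most $K$. The conditional probability of an intersection is at most

$$\sum_a\Big(x_ay_{a+\sigma_t}+\gamma\sqrt{x_ay_{a+\sigma_t}}\Big)\le\sum_a x_ay_{a+\sigma_t}+\gamma K.$$

Averaging over the uniform $\sigma_t$ completes the proof. ∎

### 2.5 Low distortion requires alignment

Fix a block code of length $n$, with messages $Z^i$ satisfying $H(Z^i)\le nR_i/\eta$. We use a standard consequence of data processing. If an event $E$ has probability at most $q<1$ under a reference law $\mathbb Q$, then

$$\mathbb P(E)\le\frac{\mathrm{KL}(\mathbb P\|\mathbb Q)+1}{\log(1/q)}.\tag{1}$$

Let $O=(W,F,\tilde G)_{1:n}$. We define the indices that each encoder has described well.

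- $L^1_t$ is the set of $a$ for which the realized value of $V_t(a)$ has conditional probability at least $p^{-\ell/2}$ given $(Z^1,V_{1:t-1})$.
- $L^2_t$ is the set of $b$ for which the realized value of $U_t(b)$ has conditional probability at least $p^{-2}$ given $(Z^2,O)$.

Each $L^i_t$ is a function of $X^i_{1:n}$. We bound the probabilities of four events, averaged over $t\le n$.

**(i) $|L^1_t|\ge K$.** Use the reference law that makes $V_t$ independent of $(Z^1,V_{1:t-1})$. For each $a$, at most $p^{\ell/2}$ of the $p^\ell$ values meet the threshold. So the reference probability is at most $p^Kp^{-K\ell/2}\le p^{-K\ell/4}$. Moreover,
$$\sum_t I(V_t;Z^1,V_{1:t-1})=I(V_{1:n};Z^1)\le nR_1/\eta.$$
By (1), the average probability is at most $8/(\eta K)$.

**(ii) $|L^2_t|\ge K$.** Make $U_t$ independent of $(Z^2,O)$. The reference probability is at most $p^Kp^{-2K}=p^{-K}$. The $U_t$ are independent of each other and of $O$, so $\sum_tI(U_t;Z^2,O)\le nR_2/\eta$. The average probability is at most $7/(\eta K)$.

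**(iii) $\hat v_t-V_t(a)\in\mathcal N$ for some $a\notin L^1_t$.** Make $V_t$ and $Z^2$ conditionally independent given $(Z^1,V_{1:t-1})$. There are $p$ indices and at most $p^2$ candidate values for each. So the reference probability is at most $p^3p^{-\ell/2}\le p^{-\ell/4}$. Moreover,
$$\sum_t I(V_t;Z^2\mid Z^1,V_{1:t-1})\le H(Z^2)\le nR_2/\eta.$$
The average probability is at most $28/(\eta\ell)$.

**(iv) $\hat u_t=U_t(b)$ for some $b\notin L^2_t$.** The sequence $U_{1:n}$ is independent of $(Z^1,O)$, and $Z^2$ is a function of $(U_{1:n},O)$. Hence $U_t$ and $Z^1$ are conditionally independent given $(Z^2,O)$. The probability is therefore at most $p\cdot p^{-2}=1/p$.

Suppose the distortion at time $t$ is zero, with witness $b$, and none of these four events occurs. Then $b-\sigma_t\in L^1_t$ and $b\in L^2_t$, and both sets have size less than $K$. Apply Lemma 4, replacing any set of size at least $K$ by the empty set. The average probability of zero distortion is at most

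$$\frac{15}{\eta K}+\frac{28}{\eta\ell}+\frac{K^2+1}{p}+K\gamma\le\eta,$$

since each term is at most $\eta/4$. Thus $\operatorname{val}\le\gamma$ implies (N). Together with §2.3 and the Condon–Lipton theorem, this proves Theorem 1. ∎

## 3. Proof of Theorem 2 in model SI

The source occasionally spells an integer $n$ and then makes a query. Local constraints will force the encoder to answer with the data bit from $n$ steps earlier. The reason is that the decoder can confuse query $n$ at time $t$ with query $n-1$ at time $t-1$.

Confusability arguments for side information go back to Witsenhausen [19]. Chains of indistinguishable histories also underlie lower bounds for coordination games [20]. Here the chains must withstand a positive error rate. This is possible because an address $n$ has only logarithmic length.

### 3.1 The system

Fix an integer $q\ge2$. The source is driven by i.i.d. letters $(W_t,B_t,K_t)$, $t\ge1$, with independent components. The *data bit* $B_t$ and the *key* $K_t$ are fair bits. The symbol $W_t$ equals $*$ or $?$ with probability $1/3$ each, and each digit in $\{0,\dots,q-1\}$ with probability $1/(3q)$. For $t\le0$ the letter is $(*,0,0)$.

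Let $v_t$ be the maximal run of digits ending at time $t$. It is empty if $W_t$ is not a digit. For a digit word $v$, define the following.

- $[v]$ is its value, read least significant digit first. The empty word has value 0.
- $v^+$ is the word of the same length with value $[v]+1$ modulo $q^{|v|}$. This operation commutes with taking prefixes.
- $\operatorname{tag}v$ is the triple (last digit, $|v|\bmod3$, $\mathbf 1\{|v|=1\}$). The empty word has its own tag.

The set $\mathcal T$ of tags has $4q+1$ elements. Put

$$S_t=\big(W_t,B_t,K_t,\operatorname{tag}v_t,\operatorname{tag}v_t^+,\mathbf 1\{[v_t]=0\},\mathbf 1\{[v_t^+]=0\}\big),$$

and let $X_t=(S_{t-2},S_{t-1},S_t)$.

The last entry of $S_t$ is the carry bit, so $S_t$ is a function of $S_{t-1}$ and the driving letter. Thus $(X_t)$ is a finite Markov chain. Three letters $(*,0,0)$ return it to $X_0$, so it is irreducible and aperiodic on its reachable states.

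Let $A_t=\{\operatorname{tag}v_t,\operatorname{tag}v_{t-1}^+\}$ if $W_t$ is a digit, and $A_t=\mathcal T$ otherwise. The side information is $(B_t,\Theta_t)$, with $\Theta_t$ uniform on $A_t$. The decoder therefore observes the triple $(B_t,\Theta_t,Z_t)$, where $Z_t$ is the transmitted bit.

For two source letters $X_t,X'_t$, write $\Delta_s=K_s\oplus K'_s$. Consider three tests, each depending only on these two letters.

- **(T1)** If each of $W_t,W'_t$ is a digit or $*$, then $\Delta_t=0$.
- **(T2)** If $W_t={?}$, $W'_t=*$ and $[v_{t-1}]=0$, then $\Delta_t=B_t$.
- **(T3)** If $W_t=W'_{t-1}={?}$, $W'_t=*$, $\operatorname{tag}v_{t-1}=\operatorname{tag}(v'_{t-2})^+$ and $[(v'_{t-2})^+]\ne0$, then $\Delta_t=\Delta_{t-1}$.

Two letters are *compatible* if they pass the tests in both orders. A reproduction is a set of pairwise compatible letters. Its distortion is 0 if it contains $X_t$, and is 1 otherwise.

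### 3.2 A code with zero distortion

The encoder sends $Z_t=K_t\oplus a_t$, where

$$a_t=\begin{cases}B_{t-[v_{t-1}]}&\text{if }W_t={?},\\0&\text{otherwise.}\end{cases}$$

The decoder outputs the set of all values of $X_t$ consistent with its observations. We must show that these values are pairwise compatible.

Take two histories consistent with the same observations. At every time $s$ they satisfy $B_s=B'_s$, $A_s\cap A'_s\ne\emptyset$ and $\Delta_s=a_s\oplus a'_s$. Tests (T1) and (T2) follow immediately. For (T3) we use the following claim.

*Claim.* If $v_s$ is nonempty and $\operatorname{tag}v_s=\operatorname{tag}(v'_{s-1})^+$, then $v_s=(v'_{s-1})^+$.

We induct on $|v_s|$. For length one the tag determines the word. Otherwise both words have length at least two, with a common residue $j$ modulo 3. The tags in $A_{s-1}$ have length residues $j-1$ and $j-2$. Those in $A'_{s-1}$ have residues $j$ and $j-1$. Since the two sets meet, $\operatorname{tag}v_{s-1}=\operatorname{tag}(v'_{s-2})^+$. By induction the two words agree before their last digits, and the last digits agree by hypothesis. This proves the claim.

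Under the hypotheses of (T3), the claim gives $[v_{t-1}]=n+1$, where $n=[v'_{t-2}]$. Hence $\Delta_t=a_t=B_{t-n-1}=a'_{t-1}=\Delta_{t-1}$. This proves (a).

### 3.3 Probes

Now fix any code, and let $e_t$ be its expected distortion at time $t$. Fix $k\ge1$ and put $L=q^k$. For $0\le n<L$, let $\langle n\rangle$ be the $k$-digit word of value $n$. For $1\le i\le k+1$, let $\theta_i(n)$ be the tag of the first $i-1$ digits of $\langle n\rangle^+$.

Run the system, and call the outcome the *actual* history. A *continuation at $r$* is a sequence of driving letters and decoder observations for times $r,\dots,t$ that has positive probability given the actual history before $r$.

A continuation is an *$(r,n)$-probe* if $t\le r+k+2$ and, at each time $r+i$ strictly between $r$ and $t$:

- the observation is a triple with tag $\theta_i(n)$; and
- the step has conditional probability at least $1/(500q)$.

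In SI the second condition is automatic, because every possible step has probability at least $1/(60q)$. It is included for use in Section 4.

Call $(r,n)$ *bad* if some $(r,n)$-probe ends with distortion 1. Let $p_0>0$ be a lower bound on all positive one-step probabilities, depending only on the system.

**Lemma 5.** For every $r\ge1$,
$$\sum_{n<L}\Pr\{(r,n)\text{ is bad}\}\le p_0^{-2}(500q)^{k+3}\sum_{t=r}^{r+k+2}e_t .$$

*Proof.* Fix the history before $r$. A probe of length $j$ has conditional probability at least $p_0^2(500q)^{-j}$. So the number of probes of length $j$ that end in error, over all $n$, is at most $p_0^{-2}(500q)^j$ times the conditional error probability at time $r+j-1$.

The tags of such a probe fix the first $\max(j-3,0)$ digits of $\langle n\rangle^+$. It is therefore a probe for at most $q^{k+3-j}$ values of $n$. Multiply the two bounds, sum over $j\le k+3$, and take expectations. ∎

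### 3.4 Reading old data from the encoder

Let $z_s$ be the bit actually transmitted at time $s$. We define hypothetical source paths that agree with the actual one before time $r$ and always use the actual data bits.

- The *query path* $\Pi_{r,n}$ has $W$-symbols $*\,\langle n\rangle\,{?}\,*$ at times $r,\dots,r+k+2$.
- The *idle path* $I_r$ has $W_s=*$ for all $s\ge r$.

Their keys $\kappa_s$, for $s\ge r$, are chosen successively. Call a path *keyed at $s$* if the two possible keys give different transmitted bits. In that case choose the key that gives $z_s$. Otherwise choose 0. Put

$$\alpha(r,n)=\kappa_{r+k+1}(\Pi_{r,n})\oplus\kappa_{r+k+1}(I_r).$$

**Lemma 6.** Let $r_0\ge1$ and $1\le N<L$. If no pair $(r_0+n,n)$ with $0\le n<N$ is bad, then $\alpha(r_0+N,N)=B_{r_0+k+1}$.

*Proof.* Fix $n<N$, and put $r=r_0+n$ and $u=r+k+1$. Consider the four paths
$$\Pi_{r,n},\qquad\Pi_{r+1,n+1},\qquad I_r,\qquad I_{r+1}.$$

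At time $r+i$, for $1\le i\le k+1$, all four allow the tag $\theta_i(n)$. At time $r$ they allow any tag in the actual $A_r$. At time $u+1$ they allow every tag.

Take two of these paths, possibly the same one twice, up to a time $t\le u+1$, and choose their last keys freely. If they transmit the same bits, they can be given identical observations that make both $(r,n)$-probes. Since $(r,n)$ is not bad, the decoder's output contains both final letters. These letters are therefore compatible. This has two consequences.

1. By (T1), each path is keyed at every time up to $u+1$ at which its definition prescribes a digit or $*$.
2. Suppose paths $x,x'$ transmit the same bits before $t$, the path $x'$ is keyed at $t$, and a test demands $\Delta_t=\beta$. Then $x$ is keyed at $t$, and $\kappa_t(x)\oplus\kappa_t(x')=\beta$. Indeed, for either key $K$ of $x$, some key of $x'$ gives the same transmitted bit. The test forces that key to be $K\oplus\beta$.

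Let $b=B_{r_0+k+1}$. We show by induction on $n\le N$ that $\Pi_{r,n}$ is keyed at its query time $u$ and that $\alpha(r,n)=b$.

For $n=0$, apply consequence 2 to $\Pi_{r,0}$ and $I_r$, using (T2).

Suppose the statement holds for some $n<N$. All four paths then transmit the actual bits through time $u$. By (T1),
$$\kappa_u(\Pi_{r+1,n+1})=\kappa_u(I_r).$$
So the two query paths have key difference $\alpha(r,n)=b$ at time $u$. By (T3) and consequence 2, $\Pi_{r+1,n+1}$ is keyed at $u+1$, and
$$\kappa_{u+1}(\Pi_{r+1,n+1})\oplus\kappa_{u+1}(\Pi_{r,n})=b.$$
By (T1) again, $\kappa_{u+1}(\Pi_{r,n})=\kappa_{u+1}(I_{r+1})$. Hence $\alpha(r+1,n+1)=b$. ∎

### 3.5 The lower bounds

The *response function at time $\tau$* maps driving letters for times $\tau,\dots,\tau+k+1$ to the channel inputs the encoder would send. It is determined by the letters before $\tau$. Let $\Phi_\tau$ be the number of response functions that can occur.

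Every $\alpha(\tau,N)$ can be computed from the response function and the actual driving letters from time $\tau$ on. Those letters are independent of the past. An encoder using $b$ bits has $\Phi_\tau\le2^b|\mathcal X|$, where $\mathcal X$ is the source alphabet.

**Part (b).** For large $T$, take $k=\lceil\log_qT\rceil$ and $\tau=T-k-1$. No pair $(r,n)$ with $r<\tau$ is bad. By Lemma 6, the values $\alpha(\tau,N)$ for $k+2\le N<\tau$ recover all of $B_{k+2},\dots,B_{\tau-1}$. Hence $\log\Phi_\tau\ge T-2k-3$, which proves (b).

**Part (c).** Let $\tau\ge L$. For $k+2\le N<L$, use $\alpha(\tau,N)$ to estimate the past bit $B_{\tau-N+k+1}$. The map $(N,n)\mapsto(\tau-N+n,n)$ is injective. By Lemma 6, the expected number of wrong estimates is therefore at most

$$\sum_{r=\tau-L+1}^{\tau-1}\ \sum_{n<L}\Pr\{(r,n)\text{ is bad}\}.$$

By Lemma 5, the upper long-run average of this quantity over $\tau$ is at most $L(k+3)p_0^{-2}(500q)^{k+3}D$. Suppose that

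$$D\le\varepsilon_k:=\frac{p_0^2}{40(k+3)(500q)^{k+3}}.$$

Then for some $\tau$ the expected number of wrong estimates is at most $L/20$.

For large $k$ we are estimating $L-k-2\ge L/2$ independent fair bits, with average error probability at most $1/10$. Let $h_2$ be the binary entropy function. Fano's inequality and concavity give

$$\log\Phi_\tau\ge(1-h_2(1/10))\,L/2\ge L/4.\tag{2}$$

Given a small $\varepsilon$, take the largest $k$ with $\varepsilon\le\varepsilon_k$. Then $k=O(\log(1/\varepsilon))$ and

$$L=(1/\varepsilon)^{\log q/\log(500q)-o(1)}.\tag{3}$$

Choose $q$ so that $\log q/\log(500q)>1-\delta$. Equations (2) and (3) prove (c).

**Part (d).** We use Warren's bound in the following form [21]: $s$ real polynomials of degree at most $g$ in $d$ variables have at most $(8egs)^d$ sign patterns in $\{-,0,+\}^s$. Moore [22] used similar counting for real-time analog machines.

Fix $X_{\tau-1}$, and let $w$ be the number of driving letters. We partition the encoder states inductively. At stage $j$ we require that, on each class and for each word of $j$ driving letters:

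- the channel inputs are constant; and
- the final state is a fixed rational function of the initial one, with numerators and common denominator of degree at most $H^j$.

To reach stage $j+1$, split each class by the signs of the numerators and denominators of the next tests. These are at most $(H+1)w^{j+1}$ polynomials of degree at most $H^{j+1}$. Applying Warren's bound at each of $k+2$ stages gives

$$\log\Phi_\tau=O\big(dk^2\log(2H)\big).$$

With (2) and (3), this proves (d). ∎

## 4. Proof of Theorem 2 in model NC

We let the channel generate the side information. Additional source letters force the encoder to give the channel the true pair $(A_t,B_t)$.

### 4.1 The system

The *ordinary inputs* are the tuples $(A,B,J,z)$, where $A$ is a possible value of $A_t$ and $B,J,z$ are bits. Let $m_0$ be their number. The *calibration inputs* are the vertices of two disjoint cycles $\Gamma_0,\Gamma_1$ of a large odd length $m>10m_0+10$.

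For each $(A,B)$ choose a maximal independent set $\Gamma(A,B,0)$ in $\Gamma_B$. Give these sets pairwise different sizes, all at most $2m/5$. This is possible for large $m$, because gaps of lengths 2 and 3 realize every integer size between $m/3$ and $m/2$. Let $\Gamma(A,B,1)$ be the rotation of $\Gamma(A,B,0)$ by one step. The two sets are disjoint.

Declare the following pairs of inputs *linked*:

- two adjacent vertices of a cycle;
- an ordinary input $(A,B,J,z)$ and a vertex of $\Gamma_B\setminus\Gamma(A,B,J)$.

On a calibration input, the channel outputs a uniformly chosen linked pair containing that input. On an ordinary input it does the same with probability $1/2$. Otherwise it outputs $(B,\Theta,z)$, with $\Theta$ uniform on $A$. Two inputs are *confusable* if they have a common possible output.

With probability $1/2$, the new driving letter is an ordinary letter from §3.1, together with an extra fair bit $J_t$. Its *intended inputs* are $(A_t,B_t,J_t,z)$ for $z\in\{0,1\}$.

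Otherwise the driving letter is a uniformly chosen vertex of $\Gamma_0\cup\Gamma_1$. This *calibration letter* is its own intended input. It counts as a non-digit different from $*$ and $?$. Its data bit is the index of its cycle, and its key is 0.

Include the whole driving letter in $S_t$, and add one test.

- **(T4)** If either current driving letter is a calibration letter, the intended inputs are confusable.

This condition does not depend on $z$.

For (a), send the intended input, with $z=K_t\oplus a_t$ for ordinary letters. Confusable inputs always have the same data bit. Confusable ordinary inputs also have the same $z$ and intersecting sets $A$. The argument in §3.2 uses the last two facts only at times when both letters are ordinary, so it applies unchanged. Test (T4) holds by construction.

### 4.2 The encoder must use the intended $A$ and $B$

**Lemma 7.** Suppose that, after some history, every one-step continuation has zero distortion. Let $f$ be the encoder's map from driving letters to inputs at that point. Let $x$ be an ordinary letter with parameters $(A,B,J)$. Then:

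1. $f(x)$ is an ordinary input with the same $A$ and $B$;
2. $f(x)$ is confusable with $f(g)$ for every $g\in\Gamma_B\setminus\Gamma(A,B,J)$.

*Proof.* Letters with confusable images must be compatible. By (T4), calibration letters with confusable images are therefore equal or adjacent. So at most two calibration letters map to any one input, and at most two map into any edge of a cycle. Summing over edges, at most $m$ map into either cycle.

Suppose a calibration letter $g$ maps to an ordinary input $(A',B',J',z)$. Only the two neighbours of $g$ can then map into $\Gamma_{B'}\setminus\Gamma(A',B',J')$. The total number of calibration letters is at most
$$2+4m/5+m+2m_0<2m,$$
a contradiction.

Hence exactly $m$ calibration letters map into each cycle, and exactly two map into each edge. Since $m$ is odd, exactly one maps to each vertex. So $f$ permutes $\Gamma_0\cup\Gamma_1$. Its inverse preserves adjacency, so it is a graph automorphism.

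By (T4), $f(x)$ is confusable with no vertex of
$$f\big(\Gamma(A,B,J)\cup\Gamma_{1-B}\big).$$
Every vertex is in this set or adjacent to it. Thus $f(x)$ is an ordinary input $(A',B',J',z)$, and the displayed set lies in $\Gamma(A',B',J')\cup\Gamma_{1-B'}$.

It follows that $f(\Gamma_B)=\Gamma_{B'}$. By maximality of the independent sets, $f(\Gamma(A,B,J))=\Gamma(A',B',J')$. Comparing sizes gives $(A',B')=(A,B)$, and both assertions follow. ∎

### 4.3 Transferring the lower bounds

The definition of a probe and Lemma 5 are unchanged.

In §3.4, the transmitted bit now means the last coordinate of the input, taken to be 0 for a calibration input. Each prescribed letter at time $s$ on a hypothetical path gets a bit $J^*_s$ determined by the actual letter at that time. If the actual letter is a calibration letter, choose $J^*_s$ so that this letter lies outside $\Gamma(\mathcal T,B_s,J^*_s)$. Otherwise put $J^*_s=0$.

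Suppose $(r,n)$ is not bad. The last step of a probe is unrestricted, so Lemma 7 applies at time $r$.

At that time the four paths use only the actual letter and a letter $*$. If the actual letter is ordinary, part 1 of the lemma gives a common output whenever the transmitted bits agree. If it is a calibration letter, part 2 gives a common output.

We now proceed inductively through the times $r+i$, for $1\le i\le k+1$. Lemma 7 shows that the input has the correct $A$ and $B$. Hence the step producing the triple with tag $\theta_i(n)$ is possible, with probability at least

$$\min\left\{\frac1{96(4q+1)},\frac1{192q}\right\}\ge\frac1{500q}.$$

Every further one-step extension is then a probe, so Lemma 7 applies at the next time as well.

Thus two of the four paths that transmit the same bits can again be given identical observations making both probes. This is the only property of the channel used in Lemma 6. That lemma and §3.5 now apply unchanged, which completes the proof of Theorem 2. ∎

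## 5. Proof of Theorem 3

Let $C_n(x)$ be the least expected total distortion over $n$ steps when the chain starts from a known state $X_0=x$. Put $c_n=\sum_x\pi(x)C_n(x)$. Clearly $c_n\le c_{n-1}+1$.

Condition any code on everything up to time $t$. Its next $n$ steps form a code for the chain started at $X_t$. Since the law of $X_t$ converges to $\pi$,

$$c_n\le nD^*.\tag{4}$$

**Part (a).** Take a code attaining $C_n(x)$. Let $J_x(x')$ be its expected total distortion given $X_1=x'$. Conditioning also on the first channel outputs shows that $J_x(x')\ge C_{n-1}(x')$. Moreover,

$$\sum_{x,x'}\pi(x)P(x,x')\big[J_x(x')-C_{n-1}(x')\big]=c_n-c_{n-1}\le1.$$

Every term is nonnegative, and $P(x,x')\ge\zeta\pi(x')$. So for some $x$,

$$\sum_{x'}\pi(x')J_x(x')\le c_{n-1}+1/\zeta\le nD^*+1/\zeta.$$

Repeating this code gives the claimed bound. Exhaustive search over $n$-step codes then approximates $D^*$ within $1/(\zeta n)$.

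**Part (b).** By (4), some state $x_0$ has $C_n(x_0)\le nD^*$.

In SI, the encoder sends 0 until the source visits $x_0$, and sends 1 at that visit. Both parties run the optimal $n$-step code from $x_0$, and then repeat. The expected waiting time is bounded independently of $n$. Hence $D\le D^*+O(1/n)$.

In NC, the encoder starts each block by simulating a virtual source from $x_0$. It runs the virtual source independently until it meets the true source, and keeps the two equal afterwards. It encodes the virtual source.

The expected meeting time is bounded, since the chain is finite, irreducible and aperiodic. So the expected block distortion under $\pi$ is at most $nD^*+O(1)$. Some fixed value of the encoder's random seed does at least as well. Use that value in every block.

In both models the encoder stores $O(n)$ bits. Take $n$ of order $1/\varepsilon$.

**Part (c).** Now let $D^*$ denote the optimum with feedback. Let $\Psi_j(\mu)$ be the optimal total distortion over $j$ steps when the first letter has law $\mu$. Inequality (4) and the coupling argument remain valid with feedback, so $\Psi_n(\pi)\le nD^*+O(1)$.

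The Walrand–Varaiya dynamic program [3, 4] states that

$$\Psi_j(\mu)=\min\mathbb E\big[\rho+\Psi_{j-1}(\mu')\big].$$

The minimum is over one-step encoders and decoders, and $\mu'$ is the conditional law of the next letter given the channel output.

Choose an $n^{-2}$-net of the simplex in total variation, containing $\pi$ and having $n^{O(1)}$ points. Run the dynamic program's policy, rounding each updated belief to the net. Use any fixed rule on outputs that the current belief regards as impossible.

Both $\Psi_j$ and the cost of any fixed $j$-step code are $j$-Lipschitz in total variation. Each rounding therefore adds at most $2/n$ to the excess cost. By induction the total excess is at most 2.

Repeating this block code gives $D\le D^*+O(1/n)$ with $O(\log n)$ bits of memory. ∎

## 6. Scope

Theorem 1 does not settle the Berger–Tung problem for i.i.d. pairs. Its sources have joint memory and some zero transition probabilities. Theorem 3(a) shows that the zeros cannot be removed. The stationary start also matters, since the encoders must not know the initial offset.

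In Theorem 2 the alphabets depend on $\delta$. We have not shown that a single system needs $\Omega(1/\varepsilon)$ bits.

## References

1. A. Nayyar and D. Teneketzis, On the structure of real-time encoders and decoders in a multi-terminal communication system, arXiv:0910.4955.
2. H. S. Witsenhausen, On the structure of real-time source coders, *Bell Syst. Tech. J.* 58 (1979).
3. J. Walrand and P. Varaiya, Optimal causal coding–decoding problems, *IEEE Trans. Inf. Theory* 29 (1983).
4. R. Wood, T. Linder and S. Yüksel, Optimal zero delay coding of Markov sources: stationary and finite memory codes, arXiv:1606.09135.
5. L. Cregg, F. Alajaji and S. Yüksel, Sliding window codes: near-optimality and Q-learning for zero-delay coding, arXiv:2310.06742; L. Cregg, T. Linder and S. Yüksel, arXiv:2311.12609.
6. D. Teneketzis, On the structure of optimal real-time encoders and decoders in noisy communication, *IEEE Trans. Inf. Theory* 52 (2006).
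7. S. Yüksel, On optimal causal coding of partially observed Markov sources in single and multi-terminal settings, arXiv:1010.4824.
8. E. Kutay, A. Eryilmaz and N. Shroff, Finite-memory control of POMDPs: fundamental limits and efficient design, arXiv:2611.03414.
9. A. Wyner and J. Ziv, Bounds on the rate-distortion function for stationary sources with memory, *IEEE Trans. Inf. Theory* 17 (1971).
10. T. Cover, A proof of the data compression theorem of Slepian and Wolf for ergodic sources, *IEEE Trans. Inf. Theory* 21 (1975).
11. T. Berger, Multiterminal source coding, in *The Information Theory Approach to Communications*, Springer, 1978; S.-Y. Tung, Ph.D. thesis, Cornell University, 1978.
12. Rate region of two-terminal source coding at low distortions, arXiv:2612.09050.
13. C. T. Li, The undecidability of network coding with some fixed-size messages and edges, arXiv:2109.08991.
14. D. Elkouss and D. Pérez-García, Memory effects can make the transmission capability of a communication channel uncomputable, arXiv:1601.06101.
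15. M. Agarwal, Non-existence of certain kind of finite-letter mutual information characterization for a class of time-invariant Markoff channels, arXiv:1804.05977.
16. A. Condon and R. Lipton, On the complexity of space bounded interactive proofs, *FOCS* 1989; O. Madani, S. Hanks and A. Condon, *Artificial Intelligence* 147 (2003); G. Rote, Probabilistic finite automaton emptiness is undecidable, arXiv:2405.03035.
17. N. Alon, O. Goldreich, J. Håstad and R. Peralta, Simple constructions of almost $k$-wise independent random variables, *Random Structures & Algorithms* 3 (1992).
18. H. S. Witsenhausen, On sequences of pairs of dependent random variables, *SIAM J. Appl. Math.* 28 (1975).
19. H. S. Witsenhausen, The zero-error side information problem and chromatic numbers, *IEEE Trans. Inf. Theory* 22 (1976).
20. D. Berwanger and M. van den Bogaard, Consensus game acceptors and iterated transductions, arXiv:1501.07131.
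21. H. Warren, Lower bounds for approximation by nonlinear manifolds, *Trans. Amer. Math. Soc.* 133 (1968); P. Goldberg and M. Jerrum, *Machine Learning* 18 (1995).
22. C. Moore, Dynamical recognizers: real-time language recognition by analog computers, *Theoret. Comput. Sci.* 201 (1998).
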